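\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Or}{{\rm O}^+}
\newcommand{\DL}{\mathcal{D}_{L}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Finiteness of $2$-reflective lattices]{An elementary proof of the finiteness of $2$-reflective lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma proved that only finitely many even lattices of signature $(2,n)$ with $n\geq7$
carry a non-constant modular form vanishing only along mirrors of $(-2)$-vectors,
and that $II_{2,26}$ is the only one with $n\geq26$.
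We derive both statements from classical lattice theory and
a count of the zeros of a theta function in one variable.
No Borcherds products, volume estimates or hyperbolic reflection groups are needed.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

Modular forms whose zeros lie on mirrors of reflections came to attention through
Borcherds' form $\Phi_{12}$ \cite{Bo} and through the work of Gritsenko and Nikulin
on Lorentzian Kac-Moody algebras and $K3$ surfaces.
Gritsenko and Nikulin \cite{G-N} conjectured that, for reflections in $(-2)$-vectors,
such forms exist on only finitely many lattices.
Ma \cite{Ma1} established this in signature $(2,n)$ with $n\geq7$.
The purpose of this article is to give a short and elementary proof of his theorem.

Consider an even lattice $L$ of signature $(2,n)$, $n\geq3$.
We choose one of the two components $\DL$ of
\begin{equation*}
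\{\, \C\omega\in\proj(L_{\C}) \mid (\omega,\omega)=0,\ (\omega,\bar{\omega})>0 \,\}
\end{equation*}
and denote its stabilizer in ${\rm O}(L)$ by $\Or(L)$.
A modular form of weight $k$ and character $\chi$ for a finite-index subgroup $\Gamma<\Or(L)$
is a holomorphic function $F$ on the affine cone over $\DL$,
homogeneous of degree $-k$, with $F\circ\gamma=\chi(\gamma)F$ for $\gamma\in\Gamma$.
By a \textit{root} we always mean a lattice vector $v$ with $(v,v)=-2$;
its \textit{mirror} is $v^{\perp}\cap\DL$.
A non-constant modular form is \textit{$2$-reflective} if all its zeros lie on mirrors of roots of $L$.
The lattice $L$ is \textit{$2$-reflective} if such a form exists for some $\Gamma$ and $\chi$.
The even unimodular lattice $II_{2,26}$ is an example, thanks to $\Phi_{12}$.

\begin{theorem}[Ma \cite{Ma1}]\label{main}
Up to isometry, the $2$-reflective lattices of signature $(2,n)$ with $n\geq7$ form a finite set.
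Its only member with $n\geq26$ is $II_{2,26}$.
\end{theorem}

Ma obtains the bound of $n$ from Bruinier's converse theorem for Borcherds products \cite{Br}.
For fixed $n$ he combines the volume estimates of \cite{Ma2},
restriction to a finite list of modular curves,
and a construction of overlattices that controls the exponent of the discriminant group.
Wang \cite{Wa2} later extended the finiteness to $n\geq5$ and listed the lattices with $n\geq8$.
His proof of finiteness is brief, but it rests on Looijenga's theorem \cite{Lo}
relating $2$-reflective forms to hyperbolic reflection groups,
on the finiteness theorems of Nikulin and Vinberg for those groups, and again on Ma's overlattices.
For general reflective forms with bounded vanishing orders, see Li and Wang \cite{L-W};
no such bound is assumed here.

We use none of these results.
In \S\ref{sec:boundary} we show by the argument principle that
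if an isotropic plane $J\subset L$ is orthogonal to a root on whose mirror a $2$-reflective form vanishes,
then $J^{\perp}/J$ is rationally spanned by roots.
In \S\ref{sec:dimension} we obtain the second assertion of Theorem \ref{main}
by letting $J^{\perp}/J$ contain first $E_8$ and then the Leech lattice.
In \S\ref{sec:discriminant} we prove the finiteness for fixed $n\geq7$.
Here the idea is to let $J$ depend on an element of the discriminant group $A_L=L^{\vee}/L$.
By Meyer's theorem every element is represented in some $J^{\perp}$ as above,
and so its norm has bounded denominator.
This argument applies directly to $L$, without overlattices or case distinctions,
and shows that the exponent of $A_L$ divides $2\,{\rm lcm}(1,\dots,n-1)$.

Several ingredients have precedents.
The identity in \S\ref{sec:boundary} is, for Borcherds products,
the vector system identity of \cite{Bo} and \cite[Proposition 2.6]{Gr}.
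In general it is a form of the local Cartier condition along a boundary curve
studied by Bruinier-Freitag \cite{B-F} and Looijenga \cite{Lo}; we only supply a direct proof.
Lemma \ref{lem:Coxeter} was obtained by Wang \cite[Theorem 6.2]{Wa1} through Bruinier's theorem,
and the way we apply it, to a summand $E_8$ and to a summand without roots,
is the one used for $n\leq25$ in \cite[\S 4]{Wa2}.
The preparatory Lemma \ref{lem:normalize} and the passage to maximal lattices in \S\ref{sec:dimension} follow \cite{Ma1}.
The argument of \S\ref{sec:discriminant} appears to be new.


\section{Preliminary reductions}\label{sec:prelim}

We write $\Delta(M)$ for the set of roots of an even lattice $M$,
and $l(A)$ for the minimal number of generators of a finite abelian group $A$.
The hyperbolic plane is denoted by $U$, and all definite lattices are taken negative-definite.

Two general facts on modular forms will be used, both valid for $n\geq3$.
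First, every character of $\Gamma$ has finite order (\cite[p.~333]{Mar}).
Second, modular forms are holomorphic at the boundary by the Koecher principle (\cite[\S 10]{B-B}).
Thus their Fourier-Jacobi expansions have no terms of negative index,
and those of weight $\leq0$ are constant.

\begin{lemma}\label{lem:normalize}
Let $L$ be $2$-reflective and let $L'$ be an even overlattice of $L$, possibly $L$ itself.
Then $L'$ has a $2$-reflective form that is $\Or(L')$-invariant and has a zero.
\end{lemma}

\begin{proof}
Take a $2$-reflective form $F$ for $\Gamma<\Or(L)$.
After raising it to a power, we may assume that its character is trivial.
It has a zero, for otherwise one of $F$ and $1/F$ would be a non-constant modular form of weight $\leq0$.
The group $\Gamma'=\Gamma\cap\Or(L')$ has finite index in $\Or(L')$.
Since $\Delta(L)\subset\Delta(L')$ and $\Or(L')$ permutes $\Delta(L')$,
the product of the $F\circ\gamma$ over $\gamma\in\Gamma'\backslash\Or(L')$ is as required.
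\end{proof}

Whenever $L$ is $2$-reflective, we fix such a form $F$ for $L$ itself,
and let $\beta(v)\geq0$ be its order of vanishing along the mirror of $v\in\Delta(L)$.
The function $\beta$ is $\Or(L)$-invariant, and we fix a root $v_0$ with
\begin{equation*}
\beta(v_0)>0.
\end{equation*}

By an \textit{isotropic plane} in $L$ we mean a primitive totally isotropic sublattice of rank $2$.
Such planes are supplied by Meyer's theorem, which says that
an indefinite rational quadratic space of dimension $\geq5$ has a nonzero isotropic vector (\cite[Chapter 6]{Ca}).

\begin{lemma}\label{lem:Meyer}
Every negative-definite subspace $W\subset L_{\Q}$ with $\dim W\leq n-5$
is orthogonal to some isotropic plane in $L$.
\end{lemma}

\begin{proof}
The space $W^{\perp}$ has signature $(2,s)$ with $s\geq5$, so it splits off a rational hyperbolic plane.
The complement has signature $(1,s-1)$ and splits off a second one.
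\end{proof}


\section{Roots at a boundary curve}\label{sec:boundary}

Let $L$ be $2$-reflective and let $J\subset L$ be an isotropic plane.
We choose a splitting $J^{\perp}\cap L=J\oplus M$.
The lattice $M$ is negative-definite of rank $n-2$,
and the roots of $L$ orthogonal to $J$ are the vectors $r+b$ with $r\in\Delta(M)$ and $b\in J$.
For $e\in J$ and $a\in J\oplus M$, the group $\Or(L)$ contains the Eichler transvection
\begin{equation*}
T_{e,a}(x)=x-(a,x)e+(e,x)a-\tfrac{1}{2}(a,a)(e,x)e.
\end{equation*}
It sends $r+b$ to $r+b-(r,a)e$.
Hence the function $b\mapsto\beta(r+b)$ on $J$ is periodic modulo $(r,a)J$ for every $a\in M$,
and in particular modulo $2J$.
We denote its mean value by $\beta_J(r)$. Then
\begin{equation}\label{eqn:mean}
\sum_{b\in J/dJ}\beta(r+b)=d^2\beta_J(r) \qquad \text{whenever $a\in M$ and $d=(r,a)\neq0$}.
\end{equation}

\begin{proposition}\label{prop:identity}
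There is an integer $m\geq0$ such that
\begin{equation}\label{eqn:identity}
\sum_{r\in\Delta(M)}\beta_J(r)\,(r,a)^2=-2m\,(a,a) \qquad \text{for all $a\in M$}.
\end{equation}
\end{proposition}

\begin{proof}
Let $e_1,e_2$ be a basis of $J$.
Choose $f_1,f_2\in L_{\Q}$ orthogonal to $M$ with $(f_j,f_k)=0$ and $(e_j,f_k)=\delta_{jk}$.
For $z\in M_{\C}$ and $w\in\C$ we put
\begin{equation*}
\omega=\omega(z,w)=f_1+if_2+z+we_2-\bigl(iw+\tfrac{1}{2}(z,z)\bigr)e_1.
\end{equation*}
Then $(\omega,\omega)=0$ and $(\omega,\bar{\omega})=4\im w+2(\im z,\im z)$.
Replacing $(e_2,f_2)$ by $(-e_2,-f_2)$ if necessary,
we have $\C\omega\in\DL$ on the connected region $(\omega,\bar{\omega})>0$.
On this region we set $G(z,w)=F(\omega(z,w))$.

We first locate the zeros of $G$ for large $\im w$.
Suppose that $(v,\omega)=0$ for a root $v$.
Then $v$ lies in the negative-definite space $P^{\perp}$,
where $P$ is the real plane spanned by $\re\omega$ and $\im\omega$.
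Since $|(e_j,\omega)|=1$, the projection of $e_j$ to $P$ has norm $2/(\omega,\bar{\omega})$.
As $e_j$ is isotropic, its projection to $P^{\perp}$ has the opposite norm.
The Cauchy-Schwarz inequality in $P^{\perp}$ gives $(v,e_j)^2\leq4/(\omega,\bar{\omega})$.
If $(\omega,\bar{\omega})>4$, the integers $(v,e_j)$ therefore vanish.
So in this range only the mirrors of the roots $v=r+b_1e_1+b_2e_2$
with $r\in\Delta(M)$ and $b_1,b_2\in\Z$ are met, and for these
\begin{equation}\label{eqn:mirror}
(v,\omega)=(r,z)+b_1+ib_2.
\end{equation}
In particular $G\not\equiv0$.

Now fix $a\in M$.
The transvections $T_{e_1,e_2}$, $T_{e_1,a}$, $T_{e_2,a}$ send $\omega(z,w)$ respectively to
\begin{equation*}
\omega(z,w+1), \qquad \omega(z+a,w), \qquad \omega\bigl(z+ia,\ w-(a,z)-\tfrac{i}{2}(a,a)\bigr),
\end{equation*}
so $G$ is invariant under these three substitutions.
By the first one and the Koecher principle we can expand
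\begin{equation*}
G(z,w)=\sum_{j\geq m}\phi_j(z)\exp(2\pi ijw), \qquad \phi_m\not\equiv0, \quad m\geq0.
\end{equation*}
Note that $m$ does not depend on $a$.
Choose $z_0$ with $\phi_m(z_0)\neq0$, and consider the functions of one variable
\begin{equation*}
\theta(t)=\phi_m(z_0+ta), \qquad g_w(t)=G(z_0+ta,w).
\end{equation*}
Let $S\subset\C$ be a translate of the square $[0,1)+i[0,1)$ with no zero of $\theta$ on its boundary.
For large $\im w$ we count the zeros of $g_w$ in $S$ in two ways.

The second and third substitutions give
\begin{equation*}
\theta(t+1)=\theta(t), \qquad \theta(t+i)=c\,\exp\bigl(2\pi im(a,a)t\bigr)\,\theta(t)
\end{equation*}
with a constant $c\neq0$.
Integrating $\theta'/\theta$ along $\partial S$, we find that $\theta$ has $-m(a,a)$ zeros in $S$.
As $\im w\to\infty$, the function $\exp(-2\pi imw)g_w$ tends to $\theta$ uniformly on $\overline{S}$.
By Rouch\'e's theorem, $g_w$ also has exactly $-m(a,a)$ zeros in $S$ once $\im w$ is large.

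On the other hand, $F$ is locally a unit times the product of the $(v,\omega)^{\beta(v)}$,
taken over the pairs of roots $\pm v$ whose mirror passes through the given point.
For large $\im w$ we have $(\omega,\bar{\omega})>4$ for all $t\in\overline{S}$.
By \eqref{eqn:mirror}, the factors that occur in $g_w$ are then
\begin{equation*}
\bigl(\,(r,a)t+(r,z_0)+b_1+ib_2\,\bigr)^{\beta(r+b)}, \qquad r\in\Delta(M), \quad b=b_1e_1+b_2e_2\in J.
\end{equation*}
Those with $(r,a)=0$ are constant, and they are nonzero because $g_w\not\equiv0$.
If $d=(r,a)\neq0$, the linear function has its zero in $S$ exactly when $b_1+ib_2\in-(r,z_0)-dS$,
and these $b$ form a system of representatives of $J/dJ$.
By \eqref{eqn:mean}, the number of zeros of $g_w$ in $S$ is therefore
$\frac{1}{2}\sum_{r}\beta_J(r)(r,a)^2$, where the factor $\frac{1}{2}$ accounts for $\pm v$.
Comparing the two counts proves \eqref{eqn:identity}.
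\end{proof}

\begin{corollary}\label{cor:span}
If $J$ is orthogonal to a root $v$ with $\beta(v)>0$,
then $M_{\Q}$ is spanned by the roots $r\in\Delta(M)$ with $\beta_J(r)>0$.
\end{corollary}

\begin{proof}
Write $v=r_0+b$ with $r_0\in\Delta(M)$ and $b\in J$.
Then $\beta_J(r_0)>0$, so \eqref{eqn:identity} with $a=r_0$ gives $m>0$.
If $a\in M$ is orthogonal to all $r$ with $\beta_J(r)>0$,
then \eqref{eqn:identity} gives $(a,a)=0$, hence $a=0$.
\end{proof}


\section{Bound of the dimension}\label{sec:dimension}

This section is devoted to the second assertion of Theorem \ref{main}.

\begin{proposition}\label{prop:dimension}
A $2$-reflective lattice of signature $(2,n)$ with $n\geq26$ is isometric to $II_{2,26}$.
\end{proposition}

We call a root $v\in L$ \textit{split} if $(v,L)=2\Z$, so that $\Z v$ is an orthogonal summand of $L$.
For all other roots $(v,L)=\Z$.
We recall three standard facts.
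\begin{enumerate}
\item[(a)] If $L$ contains $2U$, its non-split roots form a single $\Or(L)$-orbit
(the Eichler criterion, \cite[Proposition 3.3]{G-H-S}).
\item[(b)] An even lattice of signature $(s,t)$ with a given discriminant form $A$ exists
if $s-t\equiv{\rm sign}(A)$ mod $8$ and $s+t>l(A)$.
It is unique if moreover $s,t\geq1$ and $s+t\geq l(A)+3$ (\cite[Corollaries 1.10.2 and 1.13.3]{Ni}).
\item[(c)] The irreducible root lattices are $A_k$, $D_k$, $E_6$, $E_7$, $E_8$,
with Coxeter numbers $h=k+1$, $2k-2$, $12$, $18$, $30$.
Each such lattice $R$ satisfies $\sum_{r\in\Delta(R)}(r,a)^2=-2h\,(a,a)$ for $a\in R$ (\cite[Chapter 1]{Eb}).
\end{enumerate}

\begin{lemma}\label{lem:Coxeter}
Let $L=2U\oplus M$ be $2$-reflective with $n\geq6$ and $l(A_L)\leq3$, and suppose that $M$ has a root.
Then $\Delta(M)$ spans $M_{\Q}$.
Moreover, apart from the $A_1$ given by split roots,
all irreducible components of $\Delta(M)$ have the same Coxeter number.
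\end{lemma}

\begin{proof}
By (a), the function $\beta$ takes a constant value $\beta_0$ on the non-split roots.
We claim that $\beta_0>0$.
Otherwise, apply Corollary \ref{cor:span} to an isotropic plane $J$ orthogonal to $v_0$,
which exists by Lemma \ref{lem:Meyer}.
We obtain split roots $v_1,\dots,v_{n-2}\in J^{\perp}$ that are linearly independent modulo $J$.
For $j\neq k$ the integer $(v_j,v_k)$ is even, and $|(v_j,v_k)|<2$ because $J^{\perp}/J$ is definite.
So the $v_j$ are mutually orthogonal and generate an orthogonal summand $(n-2)A_1$ of $L$.
This contradicts $l(A_L)\leq3$.

Now let $J$ be spanned by isotropic basis vectors $e_1,e_2$ of the two copies of $U$,
so that $J^{\perp}\cap L=J\oplus M$.
If $r\in\Delta(M)$, the root $r+e_1$ is non-split, so $\beta(r+e_1)>0$.
Hence $\Delta(M)$ spans $M_{\Q}$ by Corollary \ref{cor:span}.
Consider a component of $\Delta(M)$ other than a split $A_1$, with Coxeter number $h$.
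Each of its roots $r$ satisfies $(r,M)=\Z$, so all $r+b$ with $b\in J$ are non-split and $\beta_J(r)=\beta_0$.
Taking $a$ in this component, we deduce from \eqref{eqn:identity} and (c) that $h=m/\beta_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dimension}]
Let $L$ be such a lattice, and assume first that $l(A_L)\leq3$.
By (b) there is a definite lattice $K$ with the same discriminant form as $L$
whose rank is congruent to $n-2$ modulo $8$ and lies between $4$ and $11$.
Again by (b), we have $L\simeq2U\oplus M$ with $M=kE_8\oplus K$ and $k\geq1$.
By Lemma \ref{lem:Coxeter}, the roots of $K$ span $K_{\Q}$,
and each component of $\Delta(K)$ is a split $A_1$ or has Coxeter number $30$.
In the latter case it is $E_8$, since $A_{29}$ and $D_{16}$ have too large a rank.
Thus every component generates an orthogonal summand of $K$, and so
\begin{equation*}
M\simeq sE_8\oplus tA_1 \qquad \text{with} \quad t=l(A_L)\leq3.
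\end{equation*}
As $8s+t=n-2\geq24$, we have $s\geq3$.
Write $M=3E_8\oplus M'$, where $M'$ is generated by roots.
If $\Lambda$ is the Leech lattice, then $2U\oplus3E_8\simeq2U\oplus\Lambda$ by (b), and hence
\begin{equation*}
L\simeq2U\oplus\Lambda\oplus M'.
\end{equation*}
Since $\Lambda$ has no root, the roots of $\Lambda\oplus M'$ all lie in $M'$ and do not span.
By Lemma \ref{lem:Coxeter} there are none.
Therefore $M'=0$ and $L\simeq II_{2,26}$.

For general $L$, let $L'$ be a maximal even overlattice.
The form $q(x)=(x,x)/2\in\Q/\Z$ on $A_{L'}$ has no nontrivial zero, and this implies $l(A_{L'})\leq3$.
Indeed, for odd $p$ the restriction of $q$ to the $p$-torsion subgroup
is a quadratic form with values in $p^{-1}\Z/\Z\simeq\mathbb{F}_p$.
For $p=2$ the same holds on the kernel of the additive map $2q$, which has index $\leq2$ in the $2$-torsion subgroup.
A quadratic form over $\mathbb{F}_p$ without nontrivial zero has at most two variables, which gives the bound.

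By Lemma \ref{lem:normalize} and the first case, $L'\simeq II_{2,26}$.
If $L\neq L'$, choose $L\subset L''\subset L'$ with $[L':L'']$ a prime $p$.
Then $L''$ is $2$-reflective and $|A_{L''}|=p^2$, which contradicts the first case.
Hence $L=L'$.
\end{proof}


\section{Bound of the discriminant}\label{sec:discriminant}

It remains to treat a fixed $n\geq7$.
For this we need only Lemma \ref{lem:Meyer} and Corollary \ref{cor:span}.

\begin{proposition}\label{prop:exponent}
Let $L$ be a $2$-reflective lattice of signature $(2,n)$ with $n\geq7$,
and put $N={\rm lcm}(1,\dots,n-1)$.
Then $2NL^{\vee}\subset L$.
\end{proposition}

\begin{proof}
Let $x\in L^{\vee}$.
Choose $u\in L$ of negative norm and orthogonal to $v_0$, and put $y=x+ku$ with a large integer $k$.
As $k$ grows, $(y,v_0)$ stays fixed while $(y,y)\to-\infty$,
so we may assume that $v_0$ and $y$ span a negative-definite plane.
Since $n\geq7$, Lemma \ref{lem:Meyer} provides an isotropic plane $J$ orthogonal to both $v_0$ and $y$.

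Write $J^{\perp}\cap L=J\oplus M$.
By Corollary \ref{cor:span}, the roots of $M$ generate a sublattice $R$ of rank $n-2$.
The discriminant group of an irreducible component of $R$ has order $j+1\leq n-1$ for type $A_j$,
and order at most $4$ for the other types.
Hence $NR^{\vee}\subset R$.

Now $y\in J_{\Q}\oplus M_{\Q}$.
Its component $y'\in M_{\Q}=R_{\Q}$ satisfies $(y',R)=(y,R)\subset\Z$, so $y'\in R^{\vee}$.
It follows that
\begin{equation*}
N(y,y)=(Ny',y')\in\Z.
\end{equation*}
Since $(x,x)\equiv(y,y)$ mod $\Z$, we have shown that $N(x,x)\in\Z$ for every $x\in L^{\vee}$.
By polarization, $2N(x,x')\in\Z$ for all $x,x'\in L^{\vee}$, which means that $2NL^{\vee}\subset L$.
\end{proof}

We can now finish the proof of Theorem \ref{main}.
Proposition \ref{prop:dimension} settles the range $n\geq26$.
For each $n$ with $7\leq n\leq25$, Proposition \ref{prop:exponent} gives $|A_L|\leq(2N)^{n+2}$.
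Integral lattices of given rank and given nonzero determinant fall into
finitely many isometry classes (\cite[Chapter 9]{Ca}), and the theorem follows.
\qed


\end{document}
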